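\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ssc}{\mathsf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
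\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{$\varepsilon$-Capacity Regions of Mixed Multiple-Access Channels\\
with Arbitrary Channel State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mixed multiple-access channel (MAC) selects a memoryless component at random and uses it for an entire block. We determine
the $\varepsilon$-capacity region of such a channel for every $0\le\varepsilon<1$, for $K$ users with finite alphabets and
additive costs, and for an arbitrary mixing measure. Each terminal may have its own, arbitrary, channel state information (CSI).
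Without CSI at the transmitters the region equals the single-letter inner bound of Han and Yagi. With full CSI at the
transmitters it equals their outage region, whether or not the parameter space is countable. This settles the two problems
that they left open. The converse splits each codebook, without reference to the channel, into large pieces on which all
additive statistics concentrate. In these two cases we also show that the optimal error probability at blocklength $n$ equals
the optimal outage probability up to an additive term $1/n$ and a rate shift of $n^{-1/2}$ times a power of $\log n$,
uniformly over all mixing measures. Finally, we show that the time-sharing alphabet cannot be bounded in terms of the channel
alphabets, whereas a power of $\log(1/\gamma)$ letters suffices for accuracy $\gamma$ in rate.
\end{abstract}

\begin{IEEEkeywords}
Mixed channel, multiple-access channel, $\varepsilon$-capacity region, outage, distributed channel state information,
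strong converse, time sharing.
\end{IEEEkeywords}

%% ====================================================================
\section{Introduction}
\subsection{Motivation}

When several users share a slowly fading link, it is customary to assess a design by its outage probability. One fixes the
rates and the input distributions, and computes the probability that the realized channel violates one of the mutual
information constraints of the MAC. Random coding shows that this probability is attainable as an error probability. It is less
clear that no code does better. A code need not resemble a sample from a single input distribution, and different sets of
message tuples might act like different inputs on different realizations of the channel.

Han and Yagi \cite{HY-II} studied this question for the finite-alphabet \emph{mixed MAC}, in which a memoryless component
$W_\theta$ is selected according to a probability measure $w$ on a space $\Theta$. They bounded the $\varepsilon$-capacity region
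from both sides and posed two problems \cite[Sec.~VIII]{HY-II}. The main one is to find a single-letter converse for
$0<\varepsilon<1$ when the encoders have no channel state information (CSI). The second is to determine the region with CSI at the
encoders when $\Theta$ is uncountable. We solve both by means of one coding theorem, which also covers every intermediate state
of knowledge.

\subsection{Outage probability as the exact limit}

For a single-letter input $\pi$, which includes a time-sharing variable, let $\Lambda(\pi,W)$ be the usual rate polyhedron of a
memoryless MAC $W$; see \eqref{eq:Lambda}. The inner and outer bounds of \cite{HY-II} are
\begin{align}
\cI_\Gamma(\varepsilon)&\equiv\Cl\Bigl(\bigcup_{\pi}\bigl\{R\in\R^K_+:w\{\theta:R\notin\Lambda(\pi,W_\theta)\}\le\varepsilon\bigr\}\Bigr),
\label{eq:I}\\
\cO_\Gamma(\varepsilon)&\equiv\Bigl\{R\in\R^K_+:w\Bigl\{\theta:R\notin\bigcup_{\pi}\Lambda(\pi,W_\theta)\Bigr\}\le\varepsilon\Bigr\},
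\label{eq:O}
\end{align}
where $\pi$ runs over the inputs that meet the cost constraint $\Gamma$. More generally, suppose that each encoder observes
something about $\theta$ and selects its input distribution accordingly. We call such a rule a \emph{policy}, and write $\Phi(R)$
for the infimum of the outage probability over all policies. Our results, compared with those of \cite{HY-II} in
Table~\ref{tab:summary}, are as follows.
\begin{itemize}
\item \emph{Arbitrary CSI} (Theorem~\ref{thm:main}). The $\varepsilon$-capacity region is the closure of
$\{R\in\R_+^K:\Phi(R)\le\varepsilon\}$. It does not depend on what the decoder knows.
\item \emph{No CSI and full CSI} (Theorem~\ref{thm:four}). The region is $\cI_\Gamma(\varepsilon)$ if the encoders know nothing,
and $\cO_\Gamma(\varepsilon)$ if they know $\theta$. No assumption is made on $(\Theta,w)$ or on the ordering of the components.
\item \emph{Finite blocklength} (Theorem~\ref{thm:fbl}). In these two cases $\Phi$ determines the optimal error probability up to
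a rate shift of order $n^{-1/2}$ times a power of $\log n$. The exponent $1/2$ is optimal.
\item \emph{Time sharing} (Proposition~\ref{prop:card}). Already for two ternary inputs and five outputs, no bound on the
time-sharing alphabet is valid for all $\Theta$. This answers a question raised in \cite[Remark~5]{HY-II}.
\end{itemize}

\begin{table}[t]
\centering
\caption{The $\varepsilon$-capacity region of a finite-alphabet mixed memoryless MAC.}
\label{tab:summary}
\small
\begin{tabular}{llll}
\toprule
CSI at the encoders & Region & Proved in \cite{HY-II} for & Proved here for\\
\midrule
none & $\cI_\Gamma(\varepsilon)$ & $\varepsilon=0$, or well-ordered mixtures & all cases (Thm.~\ref{thm:four})\\
full & $\cO_\Gamma(\varepsilon)$ & countable $\Theta$, or well-ordered mixtures & all cases (Thm.~\ref{thm:four})\\
partial, user-dependent & $\Cl\{\Phi\le\varepsilon\}$ & not considered & all cases (Thm.~\ref{thm:main})\\
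\bottomrule
\end{tabular}
\end{table}

\paragraph*{Relation to earlier work}
The regions \eqref{eq:I} and \eqref{eq:O}, the achievability of the first and the converse for the second are due to Han and Yagi
\cite[Theorems~4, 6 and 9]{HY-II}. They proved equality in the cases shown in Table~\ref{tab:summary}
\cite[Theorems~5 and 7--10]{HY-II}, and showed that the two regions can differ. For one user without CSI, the
$\varepsilon$-capacity was found by Yagi, Han and Nomura \cite{YHN16}. To our knowledge, the converse for $K\ge2$ and
$\varepsilon>0$ without full CSI, the direct part for uncountable CSI, and the results of Sections~\ref{sec:fbl} and
\ref{sec:card} are new for general mixtures.

\subsection{Related work}

A multi-letter formula for the $\varepsilon$-capacity region of a general MAC was given by Han \cite{Han98}; its application to
mixed Gaussian MACs is the subject of \cite{HY-I}. For a single component, Theorem~\ref{thm:main} reduces to the strong converse
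of Dueck \cite{Dueck81} and Ahlswede \cite{Ahl82}, whose remainder term was sharpened to $O(n^{-1/2})$ for two users by Kosut
\cite{Kos22}. For the Gaussian MAC, Tan \cite{Tan26} obtained second-order converses from a subspace decomposition of the
codebooks, and \cite{HY-III} used that idea to prove the strong converse without wringing. Wiese, Boche, Bjelakovi\'c and
Jungnickel \cite{WBBJ11} determined the capacity region of the compound MAC when each encoder has finitely valued CSI and the
error probability vanishes. Hwang, Malkin, El~Gamal and Cioffi \cite{HMEC07} studied distributed CSI when the users adapt their
rates. Here the rates are fixed.

\subsection{Method}

The converse rests on a decomposition of a single codebook (Lemma~\ref{lem:pieces}). After a negligible remainder is discarded,
the codebook is a disjoint union of pieces of almost full rate. On each piece, every bounded additive function of the codeword
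concentrates at its mean under one product distribution, the center of the piece. The users are decomposed separately, so their
messages stay independent when the pieces are given. The centers then form a policy, and the code fails on the components that
this policy puts in outage.

Splitting a measure into parts that behave like product measures is a familiar device elsewhere, for instance in the
conditioning lemmas of \cite{Mon08}, \cite{RT12} and in Austin's decomposition into concentrated measures \cite{Aus18}. Our short
proof uses the fact that a cap of a Euclidean ball fits in a smaller ball. Andoni and Razenshteyn \cite{AR15} used this fact in a
similar way to partition point sets for near-neighbor search.

The finite-blocklength converse uses a different argument. It selects finitely many components on which many message tuples are
decoded simultaneously, in a manner reminiscent of dependent random choice \cite{FS11}. It then applies one wringing step, in the
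form proposed by Kosut \cite{Kos22}, to all of them. The proofs do not rely on the coding theorems of \cite{HY-I}, \cite{HY-II}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the problem and states three tools. Section~\ref{sec:main} proves the general coding theorem,
and Section~\ref{sec:four} evaluates it for no CSI and full CSI. Sections~\ref{sec:fbl} and \ref{sec:card} deal with finite
blocklength and with the time-sharing alphabet. Section~\ref{sec:conc} lists what remains open. The appendices prove the tools
and the random-coding bound.

%% ====================================================================
\section{Mixed MAC and Basic Tools}\label{sec:prelim}
\subsection{Notation}

There are $K\ge1$ users with finite alphabets $\cX_1,\ldots,\cX_K$, and a finite output alphabet $\cZ$ with $|\cZ|\ge2$. Put
$\cX\equiv\prod_k\cX_k$ and $L\equiv|\cX|$. A \emph{channel} is a stochastic matrix $W:\cX\to\cZ$, and a \emph{product pmf} is a pmf
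on $\cX$ under which the $K$ letters are independent. The symbol $\cS$ always denotes a nonempty subset of $[1:K]$. For $R\in\R^K$
we write $R_\cS\equiv\sum_{k\in\cS}R_k$, $R-\gamma\equiv(R_k-\gamma)_k$ and $R^+\equiv(\max\{R_k,0\})_k$. Further,
$\langle p,f\rangle\equiv\sum_xp(x)f(x)$, logarithms are to base $e$, and $h$ is the binary entropy function. Throughout,
\begin{equation}\label{eq:ell}
0<\gamma\le1,\qquad\ell\equiv\log(1+|\cZ|/\gamma)>1.
\end{equation}
User $k$ has a cost function $c_k:\cX_k\to[0,\infty)$ and a budget $\Gamma_k>\min_xc_k(x)$, as in \cite{HY-II}. The letters $\sC$
and $\ssc$ denote positive constants, not always the same, that depend only on $K$, the alphabets, the costs and the budgets.

\subsection{Coding system}

Let $(\Theta,\cF,w)$ be any probability space and $\theta\mapsto W_\theta$ a measurable family of channels. A \emph{CSI structure}
consists of sub-$\sigma$-fields $\cF_0,\cF_1,\ldots,\cF_K$ of $\cF$. Here $\cF_0$ is the knowledge of the decoder and $\cF_k$ that of
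encoder $k$. Since $\theta\mapsto W_\theta$ need not be injective, noisy and correlated observations of the channel are included:
one makes them part of $\theta$.

Given $\bM=(M_1,\ldots,M_K)$, let $\cM\equiv\prod_k[1:M_k]$ and let $\mu$ be the uniform pmf on $\cM$. An $(n,\bM)$ \emph{code} has
codewords $\bu_k(j,\theta)=(u_{k,i}(j,\theta))_{i=1}^n\in\cX_k^n$ that are $\cF_k$-measurable in $\theta$ and satisfy
$\frac1n\sum_ic_k(u_{k,i}(j,\theta))\le\Gamma_k$ for all $j,\theta$. Its decoding regions $D_{\theta,\bj}\subseteq\cZ^n$, $\bj\in\cM$,
are $\cF_0$-measurable in $\theta$ and disjoint for each $\theta$. Its \emph{rate} is $(\frac1n\log M_k)_k$. Write
$u_i(\bj,\theta)\equiv(u_{k,i}(j_k,\theta))_k\in\cX$. The success probabilities and the error probability are
\[
s_\theta(\bj)\equiv\sum_{\bz\in D_{\theta,\bj}}\prod_{i=1}^nW_\theta(z_i\mid u_i(\bj,\theta)),\qquad
\varepsilon_n\equiv1-\int\sum_{\bj}\mu(\bj)s_\theta(\bj)\,dw(\theta).
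\]
Let $\varepsilon^*(n,\bM)$ be the infimum of $\varepsilon_n$ over all $(n,\bM)$ codes.

\begin{definition}
A tuple $R\in\R_+^K$ is \emph{$\varepsilon$-achievable} if some sequence of codes has $\limsup_n\varepsilon_n\le\varepsilon$ and
$\liminf_n\frac1n\log M_{k,n}\ge R_k$ for all $k$. The \emph{$\varepsilon$-capacity region} $C_\Gamma(\varepsilon)$ is the closure of
the set of these tuples.
\end{definition}

The four scenarios of \cite{HY-II} arise when $\cF_1=\cdots=\cF_K$ and each $\sigma$-field is trivial or equal to $\cF$. We keep the
superscripts no, rx, tx and rt for CSI at no terminal, at the receiver, at the transmitters, and at all terminals.

\subsection{Inputs, policies and outage}

An \emph{input} $\pi=(P_T,q_1,\ldots,q_K)$ consists of a pmf $P_T$ on a finite set $\cT$ and kernels $q_k:\cT\to\cX_k$ with
$\sum_tP_T(t)\langle q_k(\cdot\mid t),c_k\rangle\le\Gamma_k$. The set of inputs is $\cP_\Gamma$. For the joint law
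$P_T(t)\prod_kq_k(x_k\mid t)W(z\mid x)$, put $I_\cS(\pi,W)\equiv I(X_\cS;Z\mid X_{\cS^c}T)$ and
\begin{equation}\label{eq:Lambda}
\Lambda(\pi,W)\equiv\{R\in\R^K:R_\cS\le I_\cS(\pi,W)\mbox{ for all }\cS\}.
\end{equation}
For a product pmf $p$, $I_\cS(p,W)$ is defined in the same way with $T$ constant. Since $I_\cS$ is nonnegative and nondecreasing
in $\cS$, and $R_\cS^+$ is the sum of $R$ over a subset of $\cS$, we have (cf.\ \cite[Lemma~8]{HY-II})
\begin{equation}\label{eq:plus}
R\in\Lambda(\pi,W)\iff R^+\in\Lambda(\pi,W).
\end{equation}
Call two inputs \emph{$\gamma$-close} if $|I_\cS(\pi,W)-I_\cS(\pi',W)|\le\gamma$ for all $\cS$ and all channels $W$. In that case
$R\in\Lambda(\pi,W)$ implies $R-\gamma\in\Lambda(\pi',W)$.

\begin{definition}
A \emph{policy} $\bpi$ is a family of inputs $\pi_\theta=(P_T,q_{1,\theta},\ldots,q_{K,\theta})\in\cP_\Gamma$ such that $P_T$ does not
depend on $\theta$ and $\theta\mapsto q_{k,\theta}$ is $\cF_k$-measurable for each $k$. For $R\in\R^K$ let
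\begin{equation}\label{eq:Phi}
\out(R,\bpi)\equiv w\{\theta:R\notin\Lambda(\pi_\theta,W_\theta)\},\qquad\Phi(R)\equiv\inf_{\bpi}\out(R,\bpi).
\end{equation}
The \emph{size} of $\bpi$ is $\prod_k|\cQ_k|$, where $\cQ_k\equiv\{q_{k,\theta}:\theta\in\Theta\}$. It may be infinite.
\end{definition}

Both functions in \eqref{eq:Phi} are nondecreasing in each $R_k$. By \eqref{eq:plus}, they are unchanged when $R$ is replaced
by $R^+$.

\subsection{Three tools}

The lemmas of this subsection are proved in Appendix~\ref{app:tools}. The first replaces the information density by a bounded
one from a finite list, in the spirit of the channel approximation of \cite{BBT59}. Put $\alpha\equiv\gamma/|\cZ|$. The
\emph{rounding} of a channel $W$ is the matrix $V(z\mid x)\equiv\alpha(\lfloor W(z\mid x)/\alpha\rfloor+1)$, which is not stochastic.
The set $\cV$ of all roundings has at most $e^{L|\cZ|\ell}$ elements. For a product pmf $p$ with marginal $p_\cS$ on the users in
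$\cS$, let
\[
V_{p,\cS}(z\mid x_{\cS^c})\equiv\sum_{x_\cS}p_\cS(x_\cS)V(z\mid x),\qquad
\iota_\cS(x,z\mid p,V)\equiv\log\frac{V(z\mid x)}{V_{p,\cS}(z\mid x_{\cS^c})}.
\]

\begin{lemma}[Rounded density]\label{lem:round}
Let $V$ be the rounding of $W$. Then $|\iota_\cS|\le\ell$, and if $(X,Z)$ has the law $p(x)W(z\mid x)$, then
$|\E\,\iota_\cS(X,Z\mid p,V)-I_\cS(p,W)|\le\gamma$.
\end{lemma}

The second tool is a variant of Han's converse lemma \cite[Lemma~4]{Han98}. Fix a code of rate $R$, a parameter $\theta$, a set
$\cS$ and product pmfs $p_1,\ldots,p_n$. With $V$ the rounding of $W_\theta$, define
\begin{equation}\label{eq:F}
f_i(x)\equiv\sum_zW_\theta(z\mid x)\,\iota_\cS(x,z\mid p_i,V),\qquad F(\bj)\equiv\frac1n\sum_{i=1}^nf_i(u_i(\bj,\theta)).
\end{equation}
Lemma~\ref{lem:round} gives
\begin{equation}\label{eq:fmean}
|f_i|\le\ell,\qquad\langle p_i,f_i\rangle\le I_\cS(p_i,W_\theta)+\gamma.
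\end{equation}

\begin{lemma}[Success on a set of messages]\label{lem:vh}
If $\cE\subseteq\cM$ and $F\le a$ on $\cE$, then
\[
\sum_{\bj\in\cE}\mu(\bj)s_\theta(\bj)\le\mu(\cE)\,e^{-n\gamma^2/(2\ell^2)}+e^{n(a+2\gamma-R_\cS)}.
\]
\end{lemma}

The third tool says that a short list of inputs represents all inputs on all channels at once. Section~\ref{sec:four} uses only
that the list is finite.

\begin{lemma}[A net of inputs]\label{lem:net}
There is a set $\cN\subseteq\cP_\Gamma$ with $\log|\cN|\le\sC\ell^{2L+1}$ such that every input is $\gamma$-close to a member of
$\cN$. Every member of $\cN$ has $|\cT|\le\sC\ell^{2L}$.
\end{lemma}

%% ====================================================================
\section{$\varepsilon$-Capacity Region for an Arbitrary CSI Structure}\label{sec:main}
\subsection{The result}

\begin{theorem}[$\varepsilon$-capacity region]\label{thm:main}
For every mixed memoryless $K$-user MAC as above, every CSI structure and every $0\le\varepsilon<1$,
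\begin{equation}\label{eq:main}
C_\Gamma(\varepsilon)=\Cl\{R\in\R_+^K:\Phi(R)\le\varepsilon\}.
\end{equation}
Moreover, every code of blocklength $n$ and rate $R$ satisfies, for every $0<\gamma\le1$,
\begin{equation}\label{eq:conv}
\varepsilon_n\ge\Phi\bigl(R-(3K+4)\gamma\bigr)-(2K+2)\exp\Bigl(-\frac{n\gamma^3}{2L\ell^2}\Bigr).
\end{equation}
\end{theorem}

Thus the only use an encoder can make of its CSI is to select a single-letter input distribution. Since $\cF_0$ does not enter
the definition of $\Phi$, CSI at the decoder never enlarges the region.

\subsection{Outline of the proof and two lemmas}

To prove \eqref{eq:conv}, we attach a policy $\bpi^{\bj}$ to each message tuple $\bj$. We then show that $\varepsilon_n$ is
essentially at least the average of the outage probabilities of these policies. The policies come from the following lemma, in
which no channel appears.

\begin{lemma}[Decomposition of a codebook]\label{lem:pieces}
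Let $\bu(1),\ldots,\bu(M)\in\cX_k^n$ satisfy the cost constraint of user $k$. Then $[1:M]$ can be partitioned into a
\emph{remainder} of size less than $e^{-n\gamma}M$ and \emph{pieces} of size at least $e^{-2n\gamma}M$ with the following property.
Each piece $A$ has a \emph{center} $(p_1,\ldots,p_n)$, a sequence of pmfs on $\cX_k$ with
$\frac1n\sum_i\langle p_i,c_k\rangle\le\Gamma_k$, such that for $J$ uniform on $A$ and all $g_1,\ldots,g_n:\cX_k\to[-\ell,\ell]$,
\begin{equation}\label{eq:conc}
\Pr\Bigl\{\sum_{i=1}^n\bigl(g_i(u_i(J))-\langle p_i,g_i\rangle\bigr)\ge n\gamma\Bigr\}\le e^{-n\gamma^3/(L\ell^2)}.
\end{equation}
\end{lemma}

\begin{proof}
Represent $\bu(j)$ by the vector $y_j\in\R^{n|\cX_k|}$ with entries $y_j(i,x)\equiv\bone\{u_i(j)=x\}$. For nonempty
$A\subseteq[1:M]$ let
\[
\rho(A)\equiv\min_{p\in\R^{n|\cX_k|}}\ \max_{j\in A}\|y_j-p\|^2
\]
be the squared radius of the smallest Euclidean ball containing these vectors. Since $\|y_j\|^2=n$, we have $0\le\rho(A)\le n$. The
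sequences of pmfs that meet the cost constraint form a closed convex set containing every $y_j$. Projection onto this set does
not increase the distance to any $y_j$, so the minimum is attained in this set. Call such a minimizer the center of $A$.

Given a nonempty $B\subseteq[1:M]$, choose a nonempty $A\subseteq B$ that maximizes
\begin{equation}\label{eq:pot}
\log|A|-\gamma\rho(A).
\end{equation}
Comparison with $B$ gives $|A|\ge e^{-n\gamma}|B|$. Let $p$ be the center of $A$, let $v$ be a unit vector, let $b>0$, and put
$A'\equiv\{j\in A:\langle v,y_j-p\rangle\ge b\}$. For $j\in A'$,
\[
\|y_j-p-bv\|^2=\|y_j-p\|^2-2b\langle v,y_j-p\rangle+b^2\le\rho(A)-b^2.
\]
So either $A'$ is empty or $\rho(A')\le\rho(A)-b^2$. By the maximality of \eqref{eq:pot}, $|A'|\le e^{-\gamma b^2}|A|$ in both
cases. Now regard $g=(g_i(x))_{i,x}$ as a vector, so that $\|g\|^2\le nL\ell^2$. If $g=0$, \eqref{eq:conc} is trivial. Otherwise it
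follows on taking $v=g/\|g\|$ and $b=n\gamma/\|g\|$.

Start with $B=[1:M]$, remove the set $A$ just found, and repeat while $|B|\ge e^{-n\gamma}M$. The removed sets are the pieces, and
what is left is the remainder.
\end{proof}

The direct part uses the following random-coding bound, proved in Appendix~\ref{app:direct}.

\begin{lemma}[Coding for a policy of finite size]\label{lem:direct}
Let $\bpi$ be a policy of size $N<\infty$. Given $(n,\bM)$, let $R$ be the rate and let $\bone_\cA$ be the indicator vector of
$\cA\equiv\{k:M_k>1\}$. There is an $(n,\bM)$ code, whose decoder does not use $\theta$, with
\[
\varepsilon_n\le\out\bigl(R+(3+K\log|\cZ|)\gamma\bone_\cA,\ \bpi\bigr)+N\exp\bigl(\sC\ell-\ssc\,n\gamma^2/\ell^2\bigr).
\]
\end{lemma}

\subsection{Proof of the converse part}

Fix a code of rate $R$. Put $\delta\equiv(3K+4)\gamma$ and $\beta\equiv\exp(-n\gamma^3/(2L\ell^2))$. By \eqref{eq:ell}, each of
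$e^{-n\gamma}$, $e^{-n\gamma^2/(2\ell^2)}$ and $e^{-n\gamma^3/(L\ell^2)}$ is at most $\beta$.

\emph{Step 1 (One policy for each message tuple).} User $k$ has finitely many possible codebooks of size $M_k$. For each of them
fix a decomposition as in Lemma~\ref{lem:pieces}. Let $T$ be uniform on $[1:n]$. If $j$ lies in a piece of the codebook
$\bu_k(\cdot,\theta)$, let $q^j_{k,\theta}(\cdot\mid i)$ be the $i$th pmf of the center of that piece. If $j$ lies in the remainder, let
it be the point mass at $u_{k,i}(j,\theta)$. This kernel meets the cost constraint. It depends on $\theta$ only through the codebook
of user $k$, and is therefore $\cF_k$-measurable. Hence, for every fixed $\bj\in\cM$, the inputs
$\pi^{\bj}_\theta\equiv(P_T,q^{j_1}_{1,\theta},\ldots,q^{j_K}_{K,\theta})$ form a policy $\bpi^{\bj}$.

\emph{Step 2 (Concentration on a cell).} Fix $\theta$. A \emph{cell} is a product $A=A_1\times\cdots\times A_K$ of pieces of the $K$
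codebooks used at $\theta$. Every cell has $\mu(A)\ge e^{-2Kn\gamma}$, and the tuples outside all cells have measure at most
$K\beta$. On a cell $A$ the input $\pi^{\bj}_\theta$ does not depend on $\bj$. Call it $\pi$, and let $p_i$ be the product of the $i$th
pmfs of the $K$ centers. Suppose that $R-\delta\notin\Lambda(\pi,W_\theta)$. Then there is a set $\cS$ with
\begin{equation}\label{eq:viol}
R_\cS>I+\delta,\qquad I\equiv I_\cS(\pi,W_\theta)=\frac1n\sum_iI_\cS(p_i,W_\theta).
\end{equation}
Define $f_i$ and $F$ by \eqref{eq:F}. Let $\bJ$ be uniform on $A$, so that $J_1,\ldots,J_K$ are independent. For $0\le k\le K$, let
$F_k$ be obtained from $F(\bJ)$ by averaging each $f_i$ over the letters of users $k+1,\ldots,K$ according to $p_i$. Then
$F_K=F(\bJ)$, and $F_0\le I+\gamma$ by \eqref{eq:fmean}. Given $J_1,\ldots,J_{k-1}$, the difference $n(F_k-F_{k-1})$ is a sum of the
form in \eqref{eq:conc} for the piece $A_k$. Therefore
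\begin{equation}\label{eq:cell}
\Pr\{F(\bJ)>I+(K+1)\gamma\}\le K\beta.
\end{equation}

\emph{Step 3 (A cell in outage fails).} Apply Lemma~\ref{lem:vh} with $a=I+(K+1)\gamma$ and $\cE=\{\bj\in A:F(\bj)\le a\}$, and divide
by $\mu(A)$. With \eqref{eq:cell} and \eqref{eq:viol} this gives
\[
\E\,s_\theta(\bJ)\le K\beta+\beta+e^{2Kn\gamma}e^{n(I+(K+3)\gamma-R_\cS)}\le(K+2)\beta.
\]

\emph{Step 4 (Averaging).} Sum over the cells, bounding $s_\theta$ by $1$ wherever Step~3 does not apply. For every $\theta$,
\[
\sum_{\bj}\mu(\bj)s_\theta(\bj)\le\sum_{\bj}\mu(\bj)\,\bone\{R-\delta\in\Lambda(\pi^{\bj}_\theta,W_\theta)\}+(2K+2)\beta.
\]
Integration over $\theta$ yields
\[
\varepsilon_n\ge\sum_{\bj}\mu(\bj)\,\out(R-\delta,\bpi^{\bj})-(2K+2)\beta\ge\Phi(R-\delta)-(2K+2)\beta,
\]
which is \eqref{eq:conv}.

Now let $R$ be $\varepsilon$-achievable and fix $\gamma$. For large $n$ the rates of the codes are at least $R-\gamma$. Letting
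$n\to\infty$ in \eqref{eq:conv} gives $\Phi((R-(3K+5)\gamma)^+)\le\varepsilon$. These points tend to $R$ as $\gamma\downarrow0$, which
proves ``$\subseteq$'' in \eqref{eq:main}.\hfill$\Box$

\begin{remark}[Why the input no longer depends on the component]
As explained in \cite[Sec.~VI-I]{HY-II}, Ahlswede's method retains the message tuples that are decoded well over $W_\theta$, so the
input that it produces depends on $\theta$. The proof above never selects messages by their error probability. The component
enters only through the functions $f_i$, and \eqref{eq:conc} holds for all bounded functions with the same center.
\end{remark}

\subsection{Proof of the direct part}

Let $R\in\R_+^K$ satisfy $\Phi(R)\le\varepsilon$. Fix $\gamma$, and put $\delta\equiv(3+K\log|\cZ|)\gamma$ and
$M_{k,n}\equiv\max\{1,\lfloor e^{n(R_k-2\delta)}\rfloor\}$. The corresponding rate $R^{(n)}$ and the set $\cA$ of
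Lemma~\ref{lem:direct} satisfy $R^{(n)}+\delta\bone_\cA\le(R-\delta)^+$ componentwise.

Given $\eta>0$, choose a policy with $\out(R,\bpi)\le\varepsilon+\eta$. For its $P_T$, the admissible kernels of each user form a
compact set, and $I_\cS$ is uniformly continuous in the kernels and the channel. Partition each of these sets into finitely many
Borel sets of small diameter, and replace $q_{k,\theta}$ by a fixed member of the set that contains it. This gives a policy $\bpi'$ of
finite size with $\pi'_\theta$ $\delta$-close to $\pi_\theta$ for all $\theta$. Hence
$\out((R-\delta)^+,\bpi')\le\varepsilon+\eta$, and Lemma~\ref{lem:direct} gives
$\limsup_n\varepsilon^*(n,\bM_n)\le\varepsilon+\eta$. The sizes $\bM_n$ do not depend on $\eta$, so this upper limit is at most
$\varepsilon$. Taking codes within $1/n$ of the infimum shows that $(R-2\delta)^+$ is $\varepsilon$-achievable. Let
$\gamma\downarrow0$.\hfill$\Box$

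%% ====================================================================
\section{No CSI and Full CSI at the Transmitters}\label{sec:four}

\begin{theorem}[The four CSI scenarios]\label{thm:four}
For every $K\ge1$, every probability space $(\Theta,\cF,w)$ and every $0\le\varepsilon<1$,
\[
C^{\rm no}_\Gamma(\varepsilon)=C^{\rm rx}_\Gamma(\varepsilon)=\cI_\Gamma(\varepsilon),\qquad
C^{\rm tx}_\Gamma(\varepsilon)=C^{\rm rt}_\Gamma(\varepsilon)=\cO_\Gamma(\varepsilon).
\]
\end{theorem}

No value of $\varepsilon$ is excluded. The point to be checked is that the infimum in \eqref{eq:Phi} can be replaced by a minimum
at an arbitrarily small cost in rate.

\begin{proof}
Let $\cN$ be the net of Lemma~\ref{lem:net}.

\emph{No CSI at the transmitters.} Here a policy is a single input, so $\cI_\Gamma(\varepsilon)$ is contained in the region
\eqref{eq:main}. Conversely, each input $\pi$ has a $\gamma$-close $\pi'\in\cN$, and then $\out(R-\gamma,\pi')\le\out(R,\pi)$. Since
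$\cN$ is finite,
\[
\min_{\pi'\in\cN}\out\bigl((R-\gamma)^+,\pi'\bigr)\le\Phi(R).
\]
Thus $R\in\R_+^K$ and $\Phi(R)\le\varepsilon$ imply $(R-\gamma)^+\in\cI_\Gamma(\varepsilon)$ for all $\gamma$, and so
$R\in\cI_\Gamma(\varepsilon)$.

\emph{Full CSI at the transmitters.} Let $\widehat C(W)\equiv\bigcup_\pi\Lambda(\pi,W)$ and
$o(R)\equiv w\{\theta:R\notin\widehat C(W_\theta)\}$. By Carath\'eodory's theorem the union may be restricted to the compact set of
inputs with $|\cT|\le2^K+K$. Hence $\{(R,W):R\in\widehat C(W)\}$ is closed and $o$ is well defined. By Fatou's lemma $o$ is lower
semicontinuous, so $\cO_\Gamma(\varepsilon)$ is closed (cf.\ \cite[Lemma~9]{HY-II}).

Clearly $o(R)\le\Phi(R)$. For the other direction, give all members of $\cN$ the same time-sharing variable, namely the tuple of
independent copies of their own time-sharing variables. This changes no cost and no mutual information. Given $R$, let
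$\pi_\theta$ be the first $\pi\in\cN$ with $R-\gamma\in\Lambda(\pi,W_\theta)$, and a fixed member of $\cN$ if there is none. This is a
measurable choice, and a suitable $\pi$ exists whenever $R\in\widehat C(W_\theta)$. We obtain a policy $\bpi^R$ of size at most
$|\cN|^K$ with
\begin{equation}\label{eq:sandwich}
\Phi(R-\gamma)\le\out\bigl((R-\gamma)^+,\bpi^R\bigr)\le o(R)\le\Phi(R).
\end{equation}
Letting $\gamma\downarrow0$ shows that the region \eqref{eq:main} is $\cO_\Gamma(\varepsilon)$.
\end{proof}

%% ====================================================================
\section{Bounds at Finite Blocklength}\label{sec:fbl}

The bound \eqref{eq:conv} needs a rate shift of about $n^{-1/3}$. In the scenarios of Theorem~\ref{thm:four} the shift can be
reduced to about $n^{-1/2}$.

\begin{theorem}[Error probability and outage]\label{thm:fbl}
Consider any of the four scenarios and any mixed MAC. Given $(n,\bM)$, let $R$ be the rate and $\cA\equiv\{k:M_k>1\}$. For every
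$0<\gamma\le1$,
\begin{equation}\label{eq:fbl}
\Phi(R-\sC\gamma)-\Delta\le\varepsilon^*(n,\bM)\le\Phi(R+\sC\gamma\bone_\cA)+\Delta,\qquad
\Delta\equiv\exp\bigl(\sC\ell^{2L+1}-\ssc\,n\gamma^2/\ell^2\bigr).
\end{equation}
In particular, with $\delta_n\equiv\sC(\log n)^{L+3/2}/\sqrt n$ and for $n\ge\sC$,
\begin{equation}\label{eq:fbl2}
\Phi(R-\delta_n)-\frac1n\le\varepsilon^*(n,\bM)\le\Phi(R+\delta_n\bone_\cA)+\frac1n.
\end{equation}
\end{theorem}

The constants depend neither on $w$ nor on the components. No sequence $\delta_n=o(n^{-1/2})$ can be used in \eqref{eq:fbl2}.
Indeed, for one user and one component of positive dispersion, $\Phi$ jumps from $0$ to $1$ at capacity, whereas
$\varepsilon^*\to1/2$ at rates within $o(n^{-1/2})$ of capacity \cite{Str62}, \cite{PPV10}. For a single two-user component and a fixed
error probability, the converse of \cite{Kos22} is sharper than ours by the logarithmic factor.

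\subsection{Wringing for several components at once}

Let $\kappa\equiv\exp(-n\gamma^2/(2L\ell^2))$. The next lemma follows the expurgation and wringing scheme of \cite{Ahl82}, with the
product set chosen in one step by an extremal rule, as in \cite{Kos22}. What matters for us is that the bound does not depend on
the number of components.

\begin{lemma}[A common input]\label{lem:wring}
Consider a code of rate $R$ whose codewords do not depend on $\theta$. If $\theta_1,\ldots,\theta_m$ satisfy
$\sum_{\bj}\mu(\bj)\prod_{\nu=1}^ms_{\theta_\nu}(\bj)\ge4\kappa$, then there is an input $\pi$ with
$R-8\gamma\in\Lambda(\pi,W_{\theta_\nu})$ for all $\nu$.
\end{lemma}

\begin{proof}
The set $\cE_0\equiv\{\bj:\prod_\nu s_{\theta_\nu}(\bj)\ge3\kappa\}$ has $\mu(\cE_0)\ge\kappa$. Put $\xi\equiv\gamma/(2L\ell)$. Choose a
nonempty product set $A\subseteq\cM$ that maximizes $\mu(\cE_0\cap A)/\mu(A)^{1-\xi}$, and let $\cE\equiv\cE_0\cap A$. Comparison with
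$\cM$ gives $\mu(\cE)^\xi\ge\mu(\cE)/\mu(A)^{1-\xi}\ge\kappa$. Hence $\mu(\cE)\ge e^{-n\gamma/\ell}\ge e^{-n\gamma}$.

Let $p_i$ and $\bar p_i$ be the laws of $u_i(\bJ)$ for $\bJ$ uniform on $A$ and on $\cE$, respectively. The $p_i$ are product pmfs.
With $T$ uniform on $[1:n]$ they form an input $\pi\in\cP_\Gamma$. Since $\{\bj\in A:u_i(\bj)=x\}$ is a product set, the maximality of
$A$ gives $\bar p_i(x)\le p_i(x)^{1-\xi}\le p_i(x)+\xi$. Therefore
\begin{equation}\label{eq:tv}
\sum_x|\bar p_i(x)-p_i(x)|\le2L\xi=\gamma/\ell.
\end{equation}

Fix $\nu$ and $\cS$, put $I\equiv I_\cS(\pi,W_{\theta_\nu})$, and define $F$ by \eqref{eq:F} with $\theta=\theta_\nu$. By \eqref{eq:fmean}
and \eqref{eq:tv}, the mean $\bar F$ of $F$ over $\cE$ is at most $I+2\gamma$. Since $F-\bar F\ge-2\ell$, the set
$\cE'\equiv\{\bj\in\cE:F(\bj)\le\bar F+\gamma\}$ makes up at least a fraction $\gamma/(2\ell+\gamma)\ge\gamma/(3\ell)$ of $\cE$. The
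hypothesis forces $4\kappa\le1$, so $n\gamma\ge2\ell/\gamma$ and $e^{n\gamma}\ge e\,n\gamma\ge3\ell/\gamma$. Thus
$\mu(\cE')\ge e^{-2n\gamma}$. On $\cE'$ we have $s_{\theta_\nu}\ge3\kappa$. Lemma~\ref{lem:vh} with $a=I+3\gamma$, divided by
$\mu(\cE')$, gives
\[
3\kappa\le\kappa+e^{n(I+7\gamma-R_\cS)}.
\]
Since $\kappa\ge e^{-n\gamma}$, it follows that $R_\cS\le I+8\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fbl}}

Let $\cN$ be the net of Lemma~\ref{lem:net}.

\emph{Step 1 (Lower bound without CSI at the transmitters).} We show that every code of rate $R$ has
\begin{equation}\label{eq:sharp}
\varepsilon_n\ge\Phi(R-9\gamma)-4\sqrt{\kappa|\cN|}.
\end{equation}
Let $G_\pi\equiv\{\theta:R-9\gamma\in\Lambda(\pi,W_\theta)\}$ and $g\equiv1-\Phi(R-9\gamma)$, so that $w(G_\pi)\le g$ for every input. We
may assume that $1-\varepsilon_n=g+2\eta$ with $\eta>0$. Then $\cH\equiv\{\bj:\int s_\theta(\bj)\,dw\ge g+\eta\}$ has $\mu(\cH)\ge\eta$.

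We choose $\theta_1,\theta_2,\ldots$ successively, keeping track of
\[
a_m\equiv\sum_{\bj\in\cH}\mu(\bj)\prod_{\nu=1}^ms_{\theta_\nu}(\bj),\qquad
b_m\equiv\frac{|\{\pi\in\cN:\theta_1,\ldots,\theta_m\in G_\pi\}|}{|\cN|}.
\]
Initially $a_0\ge\eta=\eta b_0$. Suppose that $a_m\ge\eta b_m>0$. As a function of $\theta_{m+1}$, the ratio $a_{m+1}/a_m$ has $w$-mean at
least $g+\eta$, and $b_{m+1}/b_m$ has $w$-mean at most $g$. So we can choose $\theta_{m+1}$ with
\[
1\ge\frac{a_{m+1}}{a_m}\ge\frac{b_{m+1}}{b_m}+\eta.
\]
This implies $b_{m+1}<b_m$, $a_{m+1}\ge\eta b_{m+1}$ and $a_{m+1}\ge\eta a_m$. Since $\cN$ is finite, we reach an index $m$ with
$b_m=0<b_{m-1}$, and then $a_m\ge\eta a_{m-1}\ge\eta^2/|\cN|$.

If $a_m\ge4\kappa$, Lemma~\ref{lem:wring} gives an input that supports $R-8\gamma$ on $\theta_1,\ldots,\theta_m$. A $\gamma$-close member
of $\cN$ then supports $R-9\gamma$ on all of them, contrary to $b_m=0$. Hence $\eta^2<4\kappa|\cN|$, which proves \eqref{eq:sharp}. By
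Lemma~\ref{lem:net}, $4\sqrt{\kappa|\cN|}\le\Delta$ for suitable constants.

\emph{Step 2 (Lower bound with full CSI).} Apply \eqref{eq:sharp} to the single channel $W_\theta$ and the code used at $\theta$. Its
error probability is at least $\bone\{R-9\gamma\notin\widehat C(W_\theta)\}-\Delta$. Integrating and using \eqref{eq:sandwich}, we get
$\varepsilon_n\ge o(R-9\gamma)-\Delta\ge\Phi(R-10\gamma)-\Delta$.

\emph{Step 3 (Upper bound).} Let $R'\equiv R+(4+K\log|\cZ|)\gamma\bone_\cA$. In every scenario, the proof of Theorem~\ref{thm:four}
provides a policy $\bpi$ of size at most $|\cN|^K$ with $\out((R'-\gamma)^+,\bpi)\le\Phi(R')$. Since $R_k=0$ for $k\notin\cA$, we have
$(R'-\gamma)^+=R+(3+K\log|\cZ|)\gamma\bone_\cA$. Lemma~\ref{lem:direct} completes the proof of \eqref{eq:fbl}.

\emph{Step 4 (Choice of $\gamma$).} Take $\gamma=\lambda(\log n)^{L+3/2}/\sqrt n$ with a constant $\lambda\ge1$. For large $n$ we have
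$\gamma\le1$ and $\ell\le\log n$, so $\log\Delta\le(\sC-\ssc\lambda^2)(\log n)^{2L+1}$. This is at most $-\log n$ if $\lambda$ is large
enough, and \eqref{eq:fbl2} follows.\hfill$\Box$

%% ====================================================================
\section{Cardinality of the Time-Sharing Variable}\label{sec:card}

By Lemma~\ref{lem:net}, restricting \eqref{eq:I} to $|\cT|\le\sC\ell^{2L}$ loses at most $\gamma$ in each rate, whatever $w$ and
$\varepsilon$ are. For an exact description, \cite[Remark~5]{HY-II} gives $|\cT|\le3|\Theta|+2$ for two users and leaves open whether
some bound is uniform in $\Theta$. There is no such bound.

\begin{proposition}\label{prop:card}
Let $K=2$, $|\cX_1|=|\cX_2|=3$ and $|\cZ|=5$, with no costs. There are a compact set $\cW$ of channels and a rate pair $R=(r,r)$
such that
\begin{itemize}
\item[(a)] $R\in C^{\rm no}_\Gamma(0)$ for every mixing measure on $\cW$;
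\item[(b)] no input $\pi$ has $R\in\Lambda(\pi,W)$ for all $W\in\cW$;
\item[(c)] for every $m$ there is a finite $\cW_m\subseteq\cW$ such that, whenever the support of $w$ contains $\cW_m$, the
restriction $|\cT|\le m$ makes $\cI_\Gamma(0)$ strictly smaller.
\end{itemize}
\end{proposition}

The construction forces the conditional input pmfs to lie on the circle inscribed in the probability simplex, and then forces
all nonzero even harmonics of their distribution on that circle to vanish.

\begin{proof}
\emph{Step 1 (The channels).} Let $\cX_1=\cX_2=\{0,1,2\}$ and $\omega_x\equiv2\pi x/3$. Every pmf on this alphabet has the form
$p_{\varrho,\varphi}(x)=\frac13(1+\varrho\cos(\varphi-\omega_x))$ with $0\le\varrho\le2$, and
\begin{equation}\label{eq:inner}
\langle p_{\varrho,\varphi},p_{\varrho',\varphi'}\rangle=\tfrac13+\tfrac16\varrho\varrho'\cos(\varphi-\varphi').
\end{equation}
For $|u|\le1$ let
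\begin{equation}\label{eq:d}
d(u)\equiv\log2-h\Bigl(\frac{1+u}2\Bigr)=\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)},\qquad
G(\varrho)\equiv\frac1{2\pi}\int_0^{2\pi}d\Bigl(\frac\varrho2\cos\psi\Bigr)d\psi.
\end{equation}
The function $G$ is strictly increasing and strictly convex on $[0,2]$. Let $U_\psi$ be the single-user channel with binary output
and $U_\psi(1\mid x)=\frac12(1+\cos(\psi-\omega_x))$. Its mutual information is
\begin{equation}\label{eq:IU}
I(p_{\varrho,\varphi},U_\psi)=\sum_xp_{\varrho,\varphi}(x)\,d(\cos(\psi-\omega_x))-d\Bigl(\frac\varrho2\cos(\varphi-\psi)\Bigr).
\end{equation}
The average of \eqref{eq:IU} over $\psi$ is $G(2)-G(\varrho)$. For $\varrho=1$, its average over $\varphi$ is
\[
b(\psi)\equiv\frac13\sum_xd(\cos(\psi-\omega_x))-G(1).
\]
This continuous function is positive, because the rows of $U_\psi$ are not all equal and $p_{1,\varphi}$ has full support for almost
all $\varphi$. Put $r\equiv\min\{\min_\psi b(\psi),\frac12\log2\}>0$.

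The output alphabet is $\{0,1\}^2$ together with an erasure symbol. With probability $r/b(\psi)$, the channel $W_\psi$ outputs the
two bits obtained by sending $X_1$ and $X_2$ through independent copies of $U_\psi$. With probability $2r/\log2$, the channel
$W_\star$ outputs two copies of the bit $\bone\{X_1=X_2\}$. Otherwise both output an erasure. Let
$\cW\equiv\{W_\star\}\cup\{W_\psi:0\le\psi\le2\pi\}$. Consider an input whose two pmfs given $T=t$ are
$p_t=p_{\varrho_t,\varphi_t}$ and $p'_t=p_{\varrho'_t,\varphi'_t}$, where we may assume $P_T(t)>0$ for all $t$. Then
\begin{equation}\label{eq:exI}
\begin{gathered}
I_{\{1\}}(\pi,W_\psi)=\frac{r}{b(\psi)}\E\,I(p_T,U_\psi),\qquad I_{\{2\}}(\pi,W_\psi)=\frac{r}{b(\psi)}\E\,I(p'_T,U_\psi),\\
I_{\{1,2\}}(\pi,W_\star)=\frac{2r}{\log2}\E\,h(\langle p_T,p'_T\rangle),
\end{gathered}
\end{equation}
and $I_{\{1,2\}}=I_{\{1\}}+I_{\{2\}}$ for $W_\psi$.

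\emph{Step 2 (Proof of (a)).} Let $p_t=p'_t=p_{1,2\pi t/m}$ with $T$ uniform on $[1:m]$. For $W_\star$, \eqref{eq:inner} gives
$I_{\{1,2\}}=2r$. Symmetry and $I_{\{1\}}+I_{\{2\}}\ge I_{\{1,2\}}$ then give $I_{\{1\}}=I_{\{2\}}\ge r$. For $W_\psi$, the Riemann sums
$\E\,I(p_T,U_\psi)$ tend to $b(\psi)$ uniformly in $\psi$ as $m\to\infty$. So for every $\gamma$ one input supports $R-\gamma$ on all of
$\cW$, and $R\in\cI_\Gamma(0)=C^{\rm no}_\Gamma(0)$.

\emph{Step 3 (Proof of (b)).} Suppose that $\pi$ supports $R$ on all of $\cW$. The sum constraint for $W_\star$ forces
$\langle p_t,p'_t\rangle=\frac12$ for all $t$. By \eqref{eq:inner}, $\varrho_t\varrho'_t\ge1$, so $\varrho_t+\varrho'_t\ge2$. Hence
$G(\varrho_t)+G(\varrho'_t)\ge2G(1)$, with equality only if $\varrho_t=\varrho'_t=1$. The individual constraints for $W_\psi$ read
\begin{equation}\label{eq:tight}
\E\,I(p_T,U_\psi)\ge b(\psi),\qquad\E\,I(p'_T,U_\psi)\ge b(\psi).
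\end{equation}
Averaging over $\psi$ gives $\E\,G(\varrho_T)\le G(1)$ and $\E\,G(\varrho'_T)\le G(1)$. Therefore $\varrho_t=\varrho'_t=1$ for all $t$. Both
sides of \eqref{eq:tight} now have the same average, so by continuity equality holds for all $\psi$. With $\bar p\equiv\E\,p_T$, this
says
\begin{equation}\label{eq:ident}
\sum_x\bigl(\bar p(x)-\tfrac13\bigr)\,d(\cos(\psi-\omega_x))=\E\,d\bigl(\tfrac12\cos(\varphi_T-\psi)\bigr)-G(1).
\end{equation}
The right-hand side is smooth in $\psi$. The function $d(\cos u)=\log2-h(\sin^2(u/2))$ is smooth off $\pi\mathbb{Z}$, but it is not
twice differentiable at $0$, since $h(\sin^2(u/2))/u^2\to\infty$. The $\omega_x$ are distinct modulo $\pi$. Examining
\eqref{eq:ident} at $\psi=\omega_x$ therefore shows that $\bar p(x)=\frac13$ for each $x$, so both sides vanish identically.

By the series in \eqref{eq:d}, the Fourier coefficient of $d(\frac12\cos u)$ at each even frequency is positive. Hence
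$\E\,e^{2\mathrm{i}k\varphi_T}=0$ for every $k\ge1$. The polynomial $Q(\zeta)\equiv\prod_{t\in\cT}(1-\zeta e^{-2\mathrm{i}\varphi_t})$ then
satisfies $\E\,Q(e^{2\mathrm{i}\varphi_T})=Q(0)=1$. But $Q(e^{2\mathrm{i}\varphi_t})=0$ for every $t$, a contradiction.

\emph{Step 4 (Proof of (c)).} The inputs with $|\cT|\le m$ form a compact set, and those that support $R$ on a given $W$ form a
closed subset. By (b) and compactness, there is a finite $\cW_m$ such that none of these inputs supports $R$ on all of $\cW_m$. The
set $\bigcup_{|\cT|\le m}\bigcap_{W\in\cW_m}\Lambda(\pi,W)$ thus misses $R$, and it is closed, again by compactness. It contains the
restricted version of $\cI_\Gamma(0)$, because a constraint that holds $w$-almost everywhere holds on the support of $w$ by
continuity. Now apply (a).
\end{proof}

\begin{remark}[Compound MACs]
Theorem~1 of \cite{WBBJ11}, in its arXiv version, includes a bound on the auxiliary alphabet that depends only on the channel
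alphabets. With no CSI and zero common rate, Proposition~\ref{prop:card} shows that such a bound cannot hold for all families of
channels. The example concerns only this cardinality clause, and not the coding theorem of that paper.
\end{remark}

%% ====================================================================
\section{Concluding Remarks}\label{sec:conc}

For finite-alphabet mixed memoryless MACs, the outage calculation gives the exact $\varepsilon$-capacity region, provided that each
input distribution is allowed to depend on exactly what its encoder knows. In particular, both bounds of Han and Yagi are
$\varepsilon$-capacity regions, and the gap between them is the value of CSI at the transmitters.

Two quantitative questions are not settled here. We do not know whether the logarithmic factor in Theorem~\ref{thm:fbl} can be
removed when the additive term $1/n$ is replaced by a small constant. Nor do we know whether the rate shift of about $n^{-1/3}$ in
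\eqref{eq:conv} can be reduced to about $n^{-1/2}$ for every CSI structure.

%% ====================================================================
\appendices
\section{Proofs of the Three Tools}\label{app:tools}

We use Hoeffding's inequality \cite{Hoe63}: a sum of $n$ independent variables with values in an interval of length $b$ exceeds its
mean by $n\gamma$ or more with probability at most $e^{-2n\gamma^2/b^2}$, and the same holds for the lower tail.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Both $V$ and $V_{p,\cS}$ take values in $[\alpha,1+\alpha]$, so $|\iota_\cS|\le\log(1+1/\alpha)=\ell$. Define $W_{p,\cS}$ from $W$ as
$V_{p,\cS}$ is defined from $V$. Then
\[
\E\,\iota_\cS-I_\cS(p,W)=\E\log\frac{V(Z\mid X)}{W(Z\mid X)}-\E\log\frac{V_{p,\cS}(Z\mid X_{\cS^c})}{W_{p,\cS}(Z\mid X_{\cS^c})}.
\]
Both expectations on the right are nonnegative, since $V\ge W$. The rows of $V$ and $V_{p,\cS}$ sum to at most $1+\gamma$, so by
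Jensen's inequality both are at most $\log(1+\gamma)\le\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vh}]
Let $\bj\in\cE$ and write $x_i\equiv u_i(\bj,\theta)$. By Hoeffding's inequality, the outputs with
$\sum_i\iota_\cS(x_i,z_i\mid p_i,V)>n(a+\gamma)$ have probability at most $e^{-n\gamma^2/(2\ell^2)}$. Every other output satisfies
\[
\prod_iW_\theta(z_i\mid x_i)\le\prod_iV(z_i\mid x_i)\le e^{n(a+\gamma)}\prod_iV_{p_i,\cS}(z_i\mid x_{i,\cS^c}).
\]
The last product depends on $\bj$ only through $\bj_{\cS^c}$, and its sum over $\cZ^n$ is at most $(1+\gamma)^n\le e^{n\gamma}$. The
decoding regions are disjoint. So, for fixed $\bj_{\cS^c}$, these outputs contribute at most $e^{n(a+2\gamma)}$ to the sum of
$s_\theta(\bj)$ over $\bj\in\cE$. Sum over $\bj_{\cS^c}$ and divide by $|\cM|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
\emph{A space of small dimension.} Let $\phi(u)\equiv-u\log u$, let $m\ge2$ be an integer, and put $\sigma\equiv(m+1)2^{-m}$. For
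$v\in[0,1]^{\cX}$ let $\hat v(x)\equiv\max\{v(x),2^{-m}\}$. Let $a(x)$ be the least element of $\{1,\frac12,\ldots,2^{1-m}\}$ that is at
least $\hat v(x)$, so that $a/2\le\hat v\le a$. The vector $a$ divides $[0,1]^{\cX}$ into at most $m^L$ boxes. Let $\cU$ be the linear
space of functions of $v$ that are, on each box, polynomials in $\hat v$ of degree at most $m+1$, with the supremum norm. Its
dimension is at most $D\equiv m^L(m+2)^L$.

Let $p$ be any pmf on $\cX$, and put $u\equiv\langle p,\hat v\rangle$ and $b\equiv\langle p,a\rangle$. Then $b$ is constant on each box,
$0\le1-u/b\le\frac12$, and
\[
\phi(u)=-u\log b+u\sum_{k\ge1}\frac{(1-u/b)^k}{k}.
\]
Truncating the series after $m$ terms gives a member of $\cU$, with error at most $2^{-m}$. The standard inequality
$|\phi(u)-\phi(u')|\le\phi(|u-u'|)$, valid for $u,u'\in[0,1]$ with $|u-u'|\le\frac12$, gives
$|\phi(u)-\phi(\langle p,v\rangle)|\le\phi(2^{-m})\le m2^{-m}$. So $v\mapsto\phi(\langle p,v\rangle)$ is within $\sigma$ of $\cU$.

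\emph{Mutual informations.} For a product pmf $p$,
\[
I_\cS(p,W)=H(Z\mid X_{\cS^c})-H(Z\mid X)=\sum_zg_{\cS,p}\bigl(W(z\mid\cdot)\bigr),
\]
where $g_{\cS,p}$ is a difference of two convex combinations of functions $\phi(\langle p',\cdot\rangle)$. Hence $|g_{\cS,p}|\le1$, and we
can fix $\tilde g_{\cS,p}\in\cU$ within $2\sigma$ of it. For an input $\pi$ with conditional product pmfs $p_t$, let
$\tilde g_\pi\equiv(\sum_tP_T(t)\tilde g_{\cS,p_t})_\cS$. Taking the maximum over $\cS$ as the norm, we have for all $\cS$ and $W$
\[
|I_\cS(\pi,W)-I_\cS(\pi',W)|\le|\cZ|\bigl(4\sigma+\|\tilde g_\pi-\tilde g_{\pi'}\|\bigr).
\]

\emph{The net.} Choose $m\le\sC\ell$ with $8|\cZ|\sigma\le\gamma$. The vectors $\tilde g_\pi$, $\pi\in\cP_\Gamma$, lie in a ball of radius
$2$ in a normed space of dimension at most $2^KD$. By comparison of volumes, a maximal $\gamma/(2|\cZ|)$-separated set of them has
at most $(1+8|\cZ|/\gamma)^{2^KD}$ elements. Let $\cN$ contain one input for each element. Then every input is $\gamma$-close to a
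member of $\cN$, and $\log|\cN|\le\sC\ell^{2L+1}$. By Carath\'eodory's theorem, each member can be replaced by an input with the same
$\tilde g_\pi$, the same $K$ expected costs, and $|\cT|\le2^KD+K+1\le\sC\ell^{2L}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:direct}}\label{app:direct}

If $\cA=\emptyset$, there is one message tuple and nothing to prove. Otherwise we use threshold decoding with a search over a finite
list. The CSIT argument described in \cite[Sec.~VI-E]{HY-II} searches over components. We search over kernels and rounded channels,
which is why $\Theta$ need not be countable.

\emph{Step 1 (Slack in the costs).} For $q\in\cQ_k$, let $q^\circ$ be the mixture of $q$, with weight $1-\gamma$, and the point mass at
a letter of minimum cost, with weight $\gamma$. Its expected cost is at most $\Gamma_k-\gamma(\Gamma_k-\min c_k)$. The function
$I_\cS(p,W)$ is nonnegative and concave in each of the $K$ factors of $p$ separately. Hence the perturbed input $\pi_\theta^\circ$
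satisfies
\begin{equation}\label{eq:perturb}
I_\cS(\pi^\circ_\theta,W)\ge(1-\gamma)^KI_\cS(\pi_\theta,W)\ge I_\cS(\pi_\theta,W)-K\gamma\log|\cZ|.
\end{equation}

\emph{Step 2 (The code).} Draw $T_1,\ldots,T_n$ i.i.d.\ from $P_T$. Given these, draw independently, for each $k$, $j\in[1:M_k]$ and
$q\in\cQ_k$, a word with independent letters $X_{k,i}(j,q)\sim q^\circ(\cdot\mid T_i)$. Encoder $k$ sends the word indexed by
$(j_k,q_{k,\theta})$. If this word violates the cost constraint, it sends a word of minimum cost instead.

For $\bq\in\prod_k\cQ_k$, write $X_i(\bj,\bq)\equiv(X_{k,i}(j_k,q_k))_k$ and $p_i^{\bq}\equiv\prod_kq_k^\circ(\cdot\mid T_i)$. A triple
$(\bj,\bq,V)$ with $V\in\cV$ \emph{passes} if
\begin{equation}\label{eq:test}
\sum_{i=1}^n\iota_\cS\bigl(X_i(\bj,\bq),Z_i\mid p_i^{\bq},V\bigr)\ge n(R_\cS+\gamma)\qquad\mbox{for every $\cS$ that meets $\cA$}.
\end{equation}
The decoder outputs $\bj$ if it is the only message tuple that occurs in a passing triple.

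\emph{Step 3 (Errors).} Fix the message tuple $\bj$ and a $\theta$ with
$R+(3+K\log|\cZ|)\gamma\bone_\cA\in\Lambda(\pi_\theta,W_\theta)$. Put $\bq\equiv(q_{k,\theta})_k$. By Hoeffding's inequality, one of the
$K$ words is replaced with probability at most $Ke^{-\ssc n\gamma^2}$. At this price we may analyze the system in which no word is
replaced.

Let $V$ be the rounding of $W_\theta$. For the triple $(\bj,\bq,V)$ and a set $\cS$ that meets $\cA$, the summands in \eqref{eq:test} are
i.i.d. Their mean is at least $R_\cS+2\gamma$, by \eqref{eq:perturb} and Lemma~\ref{lem:round}. So this triple fails to pass with
probability at most $2^Ke^{-n\gamma^2/(2\ell^2)}$.

Now consider $(\bj',\bq',V')$ with $\bj'\ne\bj$. The set $\cS\equiv\{k:(j'_k,q'_k)\ne(j_k,q_k)\}$ meets $\cA$. Condition on
$T_1,\ldots,T_n$, on the transmitted words and on the output. The words that this triple assigns to the users in $\cS$ still have
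their original conditional law. By the definition of $\iota_\cS$, the exponential of the left-hand side of \eqref{eq:test} then has
conditional mean $1$. By Markov's inequality, the triple passes with probability at most $e^{-n(R_\cS+\gamma)}$. For given $\cS$,
$\bq'$ and $V'$ there are at most $e^{nR_\cS}$ tuples $\bj'$. So some triple with a wrong message passes with probability at most
$2^KN|\cV|e^{-n\gamma}$.

\emph{Step 4 (Conclusion).} Since $|\cV|\le e^{L|\cZ|\ell}$, the three bounds of Step~3 add up to at most
$N\exp(\sC\ell-\ssc\,n\gamma^2/\ell^2)$, uniformly in $\theta$ and $\bj$. For the remaining $\theta$, bound the error probability by $1$.
Average over $\theta$ and $\bj$, and select a realization of the random code that is no worse than the average.\hfill$\Box$

\end{document}
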